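# EINSTEIN SUBMANIFOLDS OF SMALL CODIMENSION IN COMPLEX PROJECTIVE SPACE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that an $n$-dimensional complex submanifold of $\mathbf{P}^N$, $n\ge2$, which is Einstein for the induced metric and has codimension at most $(n+2)/3$, is an open subset of a linear subspace or of a quadric. No completeness or symmetry is assumed. This had been known in codimension one (Smyth, Chern) and two (Tsukada). We also show that in codimension three and dimension at least four, the only full example is the Grassmannian of 2-planes in $\mathbf{C}^5$. The proof bounds the Einstein constant by comparing the ranks of two Hermitian kernels, and then counts the hyperplanes tangent along lines.

## 1. INTRODUCTION

Let $M$ be a connected complex submanifold of dimension $n$ in the projective space $\mathbf{P}^N$, not necessarily closed, and let $\omega$ be the restriction to $M$ of the Fubini–Study form $i\partial\bar\partial\log|v|^2$. One calls $M$ an *Einstein submanifold* if

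(1) $$\operatorname{Ric}\omega=\lambda\omega$$

for some constant $\lambda$. With this normalization, a linear subspace has $\lambda=n+1$ and the standard quadric
$$Q^n=\{v_0^2+\dots+v_{n+1}^2=0\}\subset\mathbf{P}^{n+1}$$
has $\lambda=n$. We say that $M$ is *full* if it lies in no hyperplane, and we write $c=N-n$ for its codimension.

All known Einstein submanifolds are open subsets of equivariantly embedded flag manifolds, which were described by Takeuchi [21]. It is a long-standing conjecture that there are no others; see [16] for an account. The problem has mostly been approached through the codimension. For $c=1$ it was solved in 1967, by Smyth [20] for complete hypersurfaces and by Chern [3] locally. The case $c=2$ was solved by Tsukada [22] in 1986. In both cases only linear spaces and quadrics occur when $n\ge2$.

As far as we know, the results for $c\ge3$ all need some further hypothesis. Hano [7] treated complete intersections, and Salis [19] treated rotation invariant metrics in codimension three. For general $M$, Hulin proved that $M$ extends to a complete submanifold and that $\lambda$ is rational [10], and that $\lambda>0$ when $M$ is compact [11].

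Here we prove the conjecture in every codimension, provided that the dimension is at least about three times as large.

**Theorem 1.** *Let $M\subset\mathbf{P}^N$ be an Einstein submanifold of dimension $n\ge2$ and codimension $c$. If*
$$n\ge 3c-2,$$
*then $M$ is congruent to an open subset of $\mathbf{P}^n$ or of $Q^n\subset\mathbf{P}^{n+1}$.*

The main step is a bound for the Einstein constant, which holds in a wider range.

**Theorem 2.** *Let $M$ be a full Einstein submanifold with $1\le c<n$. Then $M$ is an open subset of a compact Einstein submanifold, and $\lambda$ is a positive integer. If $c=1$ then $\lambda=n$, while if $c\ge2$ then*

(2) $$\lambda\ge n+2-c.$$

In the first two codimensions beyond Tsukada's theorem, this gives more. Let $G(2,5)\subset\mathbf{P}^9$ be the Grassmannian of 2-planes in $\mathbf{C}^5$ in its Plücker embedding.

**Theorem 3.** *A full Einstein submanifold with $c=3$ and $n\ge4$ is congruent to an open subset of $G(2,5)$. There is no full Einstein submanifold with $c=4$ and $n\ge7$.*

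For $G(2,5)$ one has $n=6$, $c=3$ and $\lambda=5$. Thus equality can occur in (2), and the number $3c-2$ in Theorem 1 cannot be lowered to $3c-3$. We stress that the conjecture without a restriction on the codimension is not settled here.

The proof starts from the fact that (1) makes the Hermitian kernel of the Gauss map a power of the kernel of the embedding. This identity is known (compare [7], [10]), and the use of the rank of such kernels goes back to Calabi [2]. Our observation is that the ranks alone already give (2). The reason is that the dimension of the Plücker space is close to the least possible value, at $c$, of the Hilbert function of an $n$-fold of codimension $c$.

Inequality (2) is in turn exactly what forces every line on the submanifold to lie in the contact locus of some hyperplane. For $n\ge3c-2$ there are too many lines for this to be compatible with Zak's theorem on tangencies. The idea of studying small codimension through lines and contact loci is taken from projective geometry, in particular from Ein [4] and Ionescu and Russo [12].

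Section 2 recalls the results that we quote. The kernel identity and the rank estimates are in Section 3. Theorems 2, 1 and 3 are proved in Sections 4, 5 and 6, respectively, and Section 7 describes what is left open.

NOTATION. Throughout, $V=\mathbf{C}^{N+1}$ carries its standard inner product $\langle\cdot,\cdot\rangle$, and $\mathbf{P}^N$ is the space of lines in $V$. Two submanifolds are *congruent* if a unitary map takes one to the other. The hyperplane class of a projective manifold $X$ is denoted by $H$, and its canonical class by $K_X$. The forms $\omega/2\pi$ and $\operatorname{Ric}\omega/2\pi$ represent $H$ and $-K_X$. For an Einstein submanifold we always put
$$e:=n+1-\lambda .$$

## 2. PRELIMINARIES

**2.1 Hermitian kernels.** By a *kernel* we mean a convergent power series
$$K(z,w)=\sum_{\alpha,\beta}K_{\alpha\beta}\,z^\alpha\overline w{}^\beta$$
near the origin of $\mathbf{C}^n\times\mathbf{C}^n$. It is determined by its values on the diagonal $z=w$. Its *rank* is the rank of the matrix $(K_{\alpha\beta})$.

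Suppose that $K(z,w)=\sum_{j=1}^r f_j(z)\overline{f_j(w)}$ with holomorphic $f_j$. Then $(K_{\alpha\beta})=AA^*$, where the columns of $A$ are the Taylor coefficients of the $f_j$. The matrix is therefore positive semidefinite, and

(3) $$\operatorname{rank}K=\dim\operatorname{span}\{f_1,\dots,f_r\}.$$

**2.2 Extension and uniqueness.** We use the following two facts. The first is needed only because $M$ is not assumed to be compact.

(A) (Hulin [10]) Every germ of an Einstein submanifold of $\mathbf{P}^N$ extends to a holomorphic isometric immersion into $\mathbf{P}^N$ of a connected complete Kähler–Einstein manifold of the same dimension.

(B) If two full compact Einstein submanifolds $X_1\subset\mathbf{P}^{N_1}$ and $X_2\subset\mathbf{P}^{N_2}$ are biholomorphic and have the same $\lambda>0$, then $N_1=N_2$ and they are congruent.

Indeed, in (B) the two manifolds are holomorphically isometric by the uniqueness theorem of Bando and Mabuchi [1], and Calabi's rigidity theorem [2] then applies.

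**2.3 Projective manifolds.** Let $X$ be a connected projective manifold of dimension $n$.

(C) (Fulton and Hansen [6]) If $N<2n$, every holomorphic immersion $X\to\mathbf{P}^N$ is an embedding.

(D) (Larsen [15]) If $X\subset\mathbf{P}^{n+c}$, then $\pi_i(\mathbf{P}^{n+c},X)=0$ for $i\le n-c+1$. In particular, for $c<n$ the manifold $X$ is simply connected and has an integral 2-cycle of degree one. For $c\le n-2$ one has $\operatorname{Pic}X=\mathbf{Z}H$.

(E) (Zak [23], Chapters I and II) Let $X\subset\mathbf{P}^{n+c}$ be full. The set of points at which a given hyperplane is tangent to $X$ has dimension at most $c-1$. If $n>2c-2$, then $h^0(X,H)=n+c+1$.

(F) (Mori [17]; see [14], V.1.6 and II.1.7) If $-K_X$ is ample, every point $x\in X$ lies on a rational curve $C$ with $-K_X\cdot C\le n+1$. If $\ell\subset X$ is a line through $x$, the family of lines on $X$ through $x$ has dimension at least $-K_X\cdot\ell-2$ at $\ell$.

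## 3. THE KERNEL OF THE GAUSS MAP

Let $M$ be an Einstein submanifold. After a unitary change of coordinates, a neighbourhood of any given point of $M$ is parametrized by

(4) $$F(z)=(1,z,f(z))\in\mathbf{C}\times\mathbf{C}^n\times\mathbf{C}^c,\qquad f(z)=O(|z|^2),$$

where $z$ ranges over a ball in $\mathbf{C}^n$.

**Proposition 4.** *If $M$ is full and $c\ge1$, then $e>0$ and*

(5) $$\operatorname{rank}\,\langle F(z),F(w)\rangle^e\le\binom{n+c+1}{c}.$$

*Proof.* Put $\Gamma=F\wedge\partial_1F\wedge\dots\wedge\partial_nF$. This is a nowhere vanishing holomorphic map into $\bigwedge^{n+1}V$. The induced metric is
$$g_{i\bar j}=\frac{\langle\partial_iF,\partial_jF\rangle}{|F|^2}-\frac{\langle\partial_iF,F\rangle\langle F,\partial_jF\rangle}{|F|^4}.$$
Since $|\Gamma|^2$ is the Gram determinant of $F,\partial_1F,\dots,\partial_nF$, we have $\det(g_{i\bar j})=|\Gamma|^2/|F|^{2n+2}$. Hence
$$\operatorname{Ric}\omega=(n+1)\omega-i\partial\bar\partial\log|\Gamma|^2,$$
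and (1) becomes $i\partial\bar\partial\log|\Gamma|^2=e\omega$. The left-hand side is semipositive, so $e\ge0$.

The function $\log|\Gamma|^2-e\log|F|^2$ is pluriharmonic. After multiplying $\Gamma$ by a nowhere vanishing holomorphic function, we may thus assume that $|\Gamma|^2=|F|^{2e}$. It follows that

(6) $$\langle\Gamma(z),\Gamma(w)\rangle=\langle F(z),F(w)\rangle^e$$

for $z,w$ near the origin. Now (5) follows from (3), because $\bigwedge^{n+1}V$ has dimension $\binom{n+c+1}{c}$.

If $e=0$, then $\Gamma$ is holomorphic and of constant norm, hence constant. The map $F$ then takes its values in a fixed subspace of dimension $n+1$, contrary to the hypothesis. □

We need two lower bounds for the same rank. The first is local and applies to every real exponent.

**Proposition 5.** *Let $F$ be as in (4), let $e>0$, and let $m=\lceil e\rceil$. Then*
$$\operatorname{rank}\,\langle F(z),F(w)\rangle^e\ge\binom{n+m}{n}.$$

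*Proof.* With $S=\langle z,w\rangle+\langle f(z),f(w)\rangle$, the kernel equals $\sum_{j\ge0}\binom ej S^j$. Consider the finite block $|\alpha|,|\beta|\le m$ of its matrix. The terms with $j>m$ do not contribute to this block, since $S^j$ vanishes to order $j$ in $z$.

For $j\le m$ we have $\binom ej>0$. Moreover, $S^j-\langle z,w\rangle^j$ is a finite sum of kernels of the form $g(z)\overline{g(w)}$. The block is therefore bounded below by the matrix of $\sum_{j\le m}\binom ej\langle z,w\rangle^j$, which is diagonal with positive entries. So the block is positive definite, and its size is $\binom{n+m}{n}$. □

The second bound, for integer exponents, is Castelnuovo's classical estimate of the Hilbert function (see [8]). We include the short argument.

**Proposition 6.** *Suppose that $F$ parametrizes an open subset of a full irreducible projective variety $X\subset\mathbf{P}^{n+c}$ of dimension $n$, and that $e$ is a positive integer. Then*

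(7) $$\operatorname{rank}\,\langle F(z),F(w)\rangle^e\ge\binom{n+e}{n}+c\binom{n+e-1}{n}.$$

*Proof.* Let $h_X(k)$ be the dimension of the space of forms of degree $k$ restricted to $X$. We have
$$\langle F(z),F(w)\rangle^e=\sum_{|\gamma|=e}\frac{e!}{\gamma!}\,F(z)^\gamma\,\overline{F(w)^\gamma},$$
and a form which vanishes on an open subset of $X$ vanishes on $X$. By (3), the rank is $h_X(e)$.

A general hyperplane section $Y$ of $X$ spans the hyperplane, and it is irreducible if $n\ge2$. Multiplication by the equation of the hyperplane embeds the forms of degree $k-1$ on $X$ into the forms of degree $k$ on $X$ which vanish on $Y$. Thus $h_X(k)\ge h_X(k-1)+h_Y(k)$, and so
$$h_X(k)\ge\sum_{j=0}^k h_Y(j).$$

After $n$ such sections we reach a finite set spanning $\mathbf{P}^c$. Its Hilbert function is $1$ at $k=0$ and at least $c+1$ for $k\ge1$. Consequently, coefficient by coefficient,
$$\sum_{k\ge0}h_X(k)t^k\ge\frac{1+ct}{(1-t)^{n+1}}.$$
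The coefficient of $t^e$ on the right is the right-hand side of (7). □

## 4. THE EINSTEIN CONSTANT

**Theorem 7.** (= Theorem 2) *A full Einstein submanifold $M$ with $1\le c<n$ is an open subset of a compact Einstein submanifold $X$. The number $e$ is an integer with $1\le e\le c$, and $e\le c-1$ if $c\ge2$. Furthermore, $-K_X=(n+1-e)H$ in $\operatorname{Pic}X$.*

*Proof.* Proposition 4 gives $e>0$. If $e>c$, then Proposition 5 shows that the rank in (5) is at least
$$\binom{n+c+1}{n}=\frac{n+1}{c+1}\binom{n+c+1}{c}.$$
This contradicts (5), since $n>c$. Hence $e\le c$, and $\lambda\ge n+1-c>0$.

By (A), a germ of $M$ extends to an immersed complete Kähler–Einstein manifold $X$. As $\lambda>0$, Myers' theorem shows that $X$ is compact. It carries a positive line bundle, so it is projective. Since $N=n+c<2n$, it is embedded by (C). The connected manifold $M$ has an open subset in common with $X$, so all of $M$ lies in $X$, as an open subset.

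By (1), we have $-K_X=\lambda H$ in real cohomology. Evaluating this on the cycle of degree one given by (D), we see that $\lambda$, and therefore $e$, is an integer. The equality then holds in $\operatorname{Pic}X$, because $X$ is simply connected.

It remains to exclude $e=c$ when $c\ge2$. Pascal's rule gives
$$\binom{n+c+1}{c}=\binom{n+c}{n}+\binom{n+c}{n+1}=\binom{n+c}{n}+\frac{n+c}{n+1}\binom{n+c-1}{n}.$$
If $e=c$, then (5) and (7) imply $c\le(n+c)/(n+1)$, which means that $c\le1$. □

## 5. LINES AND TANGENT HYPERPLANES

The next proposition makes no reference to the metric.

**Proposition 8.** *Let $X\subset\mathbf{P}^{n+c}$ be a full connected projective manifold of dimension $n$ with $-K_X=(n+1-e)H$. If $e<c$ and $X$ contains a line, then*

(8) $$n\le c+2e-1.$$

*Proof.* Let $\widehat T\subset V\otimes\mathcal O_X$ be the bundle of tangent spaces to the affine cone over $X$, and put $E=(V\otimes\mathcal O_X)/\widehat T$. The bundle $E$ is globally generated and has rank $c$. The exact sequence
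$$0\to\mathcal O_X(-1)\to\widehat T\to T_X(-1)\to0$$
gives $\det E=K_X+(n+1)H=eH$.

Let $\ell\subset X$ be any line. Then $E|_\ell=\bigoplus_{j=1}^c\mathcal O(a_j)$, with $a_j\ge0$ and $\sum a_j=e$. At least $c-e$ of the $a_j$ are zero, so
$$h^0(\ell,E^*|_\ell)\ge c-e.$$
Since $E^*\subset V^*\otimes\mathcal O_X$, a section of $E^*|_\ell$ is a linear form on $V$ which vanishes on $\widehat T_y$ for every $y\in\ell$. The hyperplanes tangent to $X$ at all points of $\ell$ therefore form a projective space of dimension at least $c-e-1\ge0$.

Fix a point $x$ lying on a line of $X$. Let $\mathcal L$ be the variety of lines on $X$ through $x$, and let $P\cong\mathbf{P}^{c-1}$ be the space of hyperplanes tangent to $X$ at $x$. By (F), $\dim\mathcal L\ge n-1-e$. Consider the closed set
$$I=\{(\ell,\Pi)\in\mathcal L\times P:\ \Pi\text{ is tangent to }X\text{ at every point of }\ell\}.$$
The projection $I\to\mathcal L$ is surjective, with fibres of dimension at least $c-e-1$. Hence

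(9) $$\dim I\ge(n-1-e)+(c-e-1).$$

Now fix $\Pi\in P$. A family of lines through $x$ of dimension $s$ sweeps out a cone of dimension $s+1$. By (E), the contact locus of $\Pi$ has dimension at most $c-1$. Each fibre of $I\to P$ thus has dimension at most $c-2$, and

(10) $$\dim I\le(c-1)+(c-2).$$

Together, (9) and (10) give (8). □

**Theorem 9.** (= Theorem 1) *An Einstein submanifold with $n\ge2$ and $n\ge3c-2$ is congruent to an open subset of $\mathbf{P}^n$ or of $Q^n$.*

*Proof.* Replacing $\mathbf{P}^N$ by the span of $M$ can only decrease $c$, so we may assume that $M$ is full. There is nothing to prove if $c=0$. If $c\ge1$, the hypotheses imply $c<n$, and we take $X$ from Theorem 7.

If $c=1$, then $e=1$. By adjunction, a smooth hypersurface of degree $d$ has $e=d-1$. So $X$ is a smooth quadric, and it is congruent to $Q^n$ by (B).

Suppose that $c\ge2$. Then $e\le c-1$, and
$$2\lambda\ge2(n+2-c)>n+1,$$
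because $n\ge3c-2>2c-3$. The rational curve in (F) satisfies $\lambda\,(H\cdot C)\le n+1$. It therefore has degree one, so it is a line. Proposition 8 now gives
$$n\le c+2e-1\le3c-3,$$
contrary to the hypothesis. □

## 6. CODIMENSIONS THREE AND FOUR

For $c\le4$, Theorem 7 places $X$ among the Fano manifolds that have been classified. We quote the following parts of the classification, for a manifold $X$ of dimension $n\ge4$ with a very ample class $H$.

(G) (Kobayashi and Ochiai [13]) If $-K_X=nH$, then $X$ is a quadric and $h^0(H)=n+2$.

(H) (T. Fujita [5b], §8) If $-K_X=(n-1)H$ and $d=H^n$, then $h^0(H)=n+d-1$. If moreover $d\ge5$, then either $d=5$ and $X$ is $G(2,5)$ or a smooth linear section of it, or $d=6$ and $X=\mathbf{P}^2\times\mathbf{P}^2$.

(I) (Mukai [18]) If $-K_X=(n-2)H$, $\operatorname{Pic}X=\mathbf{Z}H$ and $H^n=2g-2$, then $h^0(H)=n+g-1$. The value $g=6$ occurs only for $n\le6$.

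**Theorem 10.** (= Theorem 3) *Let $M$ be a full Einstein submanifold. If $c=3$ and $n\ge4$, then $M$ is congruent to an open subset of $G(2,5)$. If $c=4$, then $n\le6$.*

*Proof.* Assume that $c=3$ and $n\ge4$, or that $c=4$ and $n\ge7$, and take $X$ from Theorem 7. Since $X$ is full, $h^0(H)\ge n+c+1$. By (G), this excludes $e=1$.

Let $c=3$. Then $e=2$, and (H) gives $d\ge5$. We go through the possibilities.

The Segre embedding of $\mathbf{P}^2\times\mathbf{P}^2$ is Einstein with $\lambda=3$ and is full in $\mathbf{P}^8$. By (B), this manifold has no full Einstein embedding into $\mathbf{P}^7$ with the same $\lambda$.

The smooth linear sections of $G(2,5)$ of dimensions four and five are K-unstable and carry no Kähler–Einstein metric, by a theorem of K. Fujita [5a].

Thus $X$ is biholomorphic to $G(2,5)$, and $\lambda=5$. The Plücker embedding is Einstein with the same constant, so (B) shows that $X$ is congruent to it.

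Let $c=4$. If $e=2$, then (H) gives $d\ge6$ and hence $n=4$, which is excluded. So $e=3$. By (D) we have $\operatorname{Pic}X=\mathbf{Z}H$, and by (E) we have $h^0(H)=n+5$, since $n>6$. Then $g=6$ in (I), which forces $n\le6$, a contradiction. □

## 7. CONCLUDING REMARKS

**7.1 The expected range.** Hartshorne's conjecture [9] predicts that every smooth projective variety with $n>2c$ is a complete intersection. Together with Theorem 7 and Hano's theorem [7], it would extend Theorem 1 to the range $n>2c$. One cannot go further, since $G(2,5)$ and the ten-dimensional spinor variety in $\mathbf{P}^{15}$ are Einstein and have $n=2c$.

Theorems 1 and 3 establish this range unconditionally for $c\le4$. The first cases in it that we cannot decide are $c=5$ and $n=11,12$, where Theorem 7 and (8) leave only $e=4$.

**7.2 A possible improvement.** Both examples just mentioned give equality in (8), with $(n,c,e)=(6,3,2)$ and $(10,5,3)$. Both also satisfy $2e=c+1$, as does the quadric. If the bound $e\le c-1$ could be strengthened to $2e\le c+1$, the proof of Theorem 9 would cover the whole range $n>2c$. We have no proof of this stronger inequality.

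**7.3 Large codimension.** For $c$ large compared with $n$, the estimate (5) does not force $\lambda$ to be positive, and (C) and (D) no longer apply. The Veronese surface, for which $\lambda=3/2$, shows that $\lambda$ need not then be an integer. We have used only the rank of the identity (6), and the general conjecture presumably requires more of it.
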